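\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Zt}{\mathbb Z_2}
\newcommand{\R}{\mathbb R}
\newcommand{\Mass}{\mathbf M}
\newcommand{\FH}{\mathbf F}
\newcommand{\dr}{\partial_r}
\newcommand{\G}{\mathcal G}
\newcommand{\Sing}{\mathcal S}
\newcommand{\Moore}{\mathcal N}
\newcommand{\A}{\mathcal A}
\newcommand{\mm}{\mathfrak m}
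\newcommand{\eps}{\varepsilon}
\newcommand{\Fill}{\operatorname{Fill}}
\newcommand{\Sub}{\operatorname{Sub}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}

\title[Filling bounds with optimal growth]{Filling Bounds for Minimal Varifolds\\ with Optimal Growth in the Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $M^n$ be a compact connected Riemannian manifold with smooth nonempty boundary, and let $2\le k<n$. Zhang and Zhu, following Nabutovsky and Rotman, bounded the least mass of a free-boundary stationary integral $k$-varifold by $(n+1)!/k!$ times an iterated filling function, provided that the relative homology vanishes below degree $k$. We lower this coefficient for all $n$ and $k$. The new coefficient is at most $(k+1)!\,(n-k+1)$, and it is $3(n-1)$ for surfaces. Metrics on the ball show that linear growth in $n$ is optimal for each $k$; for surfaces the best coefficient lies between $n$ and $3(n-1)$. We also remove the homology hypothesis by inserting Betti numbers into the recursion, and we deduce the same estimate on closed manifolds.
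\end{abstract}
\maketitle

\setcounter{tocdepth}{2}
{\small\tableofcontents}

\section{Introduction}

Let $(M^n,g)$ be a compact connected Riemannian manifold with smooth nonempty boundary, and let $2\le k\le n-1$. A $k$-varifold is \emph{stationary with free boundary} when no flow preserving $\partial M$ changes its mass to first order. Min--max theory produces nonzero integral varifolds of this kind, and we ask how large the smallest of them can be.

Nabutovsky and Rotman \cite{NR2006} gave a curvature-free answer for closed manifolds. Zhang and Zhu \cite{ZZ2} carried it over to manifolds with boundary, where the role of the diameter is played by
\[
 D=\sup_{x\in M}\dist_g(x,\partial M).
\]
Both bounds have the form
\begin{equation}\label{eq:old}
 \frac{(n+1)!}{k!}\,b_{k-1},
\end{equation}
where $b_{k-1}$ is obtained by composing the filling functions of degrees $1,\dots,k-1$. Both require the homology to vanish in these degrees.

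We show that, for each $k$, the true order of the coefficient in \eqref{eq:old} is $n$. The upper bound holds for every $M$, with no condition on its homology, and the varifold retains the almost minimizing property on which the regularity results of \cite{ZZ1} depend. All chains and homology groups below have coefficients in $\Zt$.

\subsection{Main results}

Since homology is allowed, we fill only those cycles that bound.

\begin{definition}
For a relative $j$-cycle $z$ of $(M,\partial M)$ that bounds, let $\Fill(z)$ be the infimum of the masses of its relative fillings. For $1\le j\le n-1$ and $v\ge0$ put
\[
 \FH_j(v)=\sup\{\Fill(z): z\text{ is a bounding relative $j$-cycle},\ \Mass(z)\le v\}.
\]
\end{definition}

These functions are finite (Lemma~\ref{lem:filling}). With $\beta_j=\dim H_j(M,\partial M)$, define
\begin{equation}\label{eq:budgets}
 b_0=D,\qquad b_j=\FH_j\bigl((j+1)(1+\beta_j)\,b_{j-1}\bigr)\quad(1\le j\le k-1).
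\end{equation}
If $\beta_1=\dots=\beta_{k-1}=0$, these are exactly the numbers of \cite[Theorem~1.2]{ZZ2}.

\begin{theorem}\label{thm:mass}
Let $2\le k\le n-1$ and put
\begin{equation}\label{eq:c}
 c(n,k)=(k+1)\min\left\{\binom{n-\lfloor k/2\rfloor}{\lceil k/2\rceil},\ k!\,(n-k+1)\right\}.
\end{equation}
Then $M$ carries an integral $k$-varifold $V$, stationary with free boundary and almost minimizing modulo two in small relative annuli, with
\[
 0<\|V\|(M)\le c(n,k)\,b_{k-1}.
\]
\end{theorem}

The binomial coefficient in \eqref{eq:c} equals $\prod_{i=1}^{n-k}(\lceil k/2\rceil+i)/i$. Hence $c(n,k)$ is smaller than $(n+1)!/k!$ by a factor of more than $(n-k)!$, for every pair $(n,k)$. For surfaces and hypersurfaces,
\[
 c(n,2)=3(n-1),\qquad c(n,n-1)=n\bigl(\lfloor n/2\rfloor+1\bigr).
\]
Thus for $k=2$ the coefficient drops from $12$ to $6$ in dimension three, from $60$ to $9$ in dimension four, and from $20160$ to $18$ in dimension seven. The factor $1+\beta_j$ in \eqref{eq:budgets} cannot be omitted; see Proposition~\ref{prop:betti}.

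The second result shows that the growth in $n$ cannot be reduced further, even if one gives up almost minimization and considers only balls.

\begin{theorem}\label{thm:lower}
Let $2\le k\le n-1$ and $\lambda<2^{k-1}(n-k+2)/k!$. There is a smooth metric on the closed $n$-ball for which every nonzero integral $k$-varifold that is stationary with free boundary has mass greater than $\lambda\,b_{k-1}$.
\end{theorem}

Let $\lambda(n,k)$ be the infimum of the coefficients for which Theorem~\ref{thm:mass} is true. The two theorems give
\begin{equation}\label{eq:twosided}
 \frac{2^{k-1}}{k!}\,(n-k+2)\le\lambda(n,k)\le(k+1)!\,(n-k+1),
 \qquad n\le\lambda(n,2)\le3(n-1).
\end{equation}
So $\lambda(n,k)$ has order $n$ for fixed $k$, and $\lambda(n,2)$ is known within a factor of three. We do not determine its exact value. We also leave open its dependence on $k$; in particular, we do not know whether quadratic growth is necessary for hypersurfaces.

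Theorem~\ref{thm:mass} implies the same improvement of the mod-two estimate of Nabutovsky and Rotman.

\begin{corollary}\label{cor:closed}
Let $X^n$ be a closed connected Riemannian manifold and $2\le k\le n-1$. Define $b_j$ by \eqref{eq:budgets}, using absolute cycles, absolute Betti numbers and $b_0=\min_p\max_x\dist(p,x)$. Then $X$ carries a nonzero stationary integral $k$-varifold of mass at most $c(n,k)\,b_{k-1}$.
\end{corollary}

In dimension four we also remove the homology hypothesis from \cite[Theorem~1.3]{ZZ2}; see Corollary~\ref{cor:four}.

\subsection{Related work}

The existence theory is due to Almgren \cite{Almgren1962,Almgren1965} and Pitts \cite{Pitts1981}; for relative cycles see \cite{LZ2021,LMN2018}. The filling recursion, and the use of the fundamental class as an obstruction to contracting all small families, come from \cite{NR2006}. We keep this scheme and quote its relative analytic ingredients from \cite{ZZ2}. To our knowledge, \eqref{eq:old} was the best available bound for $k\ge2$. It underlies the four-dimensional estimates of Wu and Zhu \cite{WZ2020} and of Fu and Zhu \cite{FZ2026}.

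For $k=1$, Rotman \cite{Rotman2007} found a geodesic net of length at most $(n+1)\diam(X)$ on any closed manifold $X^n$. Nabutovsky, Rotman, and Sabourau \cite{NRS2021} used filling functions to bound sweepouts by polyhedra of any dimension. Their fibers form families over general polyhedra, and they need not vary continuously as cycles.

Our upper bound borrows from combinatorics and topology. One construction uses the secondary polytopes of Gelfand, Kapranov, and Zelevinsky \cite{GKZ}. The behavior of their faces under restriction to cells was exploited by Kapranov, Kontsevich, and Soibelman \cite{KKS}, and the count of simplices by alternate vertices appears in the work of Oppermann and Thomas \cite{OT}. The other construction uses the edgewise subdivision \cite{BHM,EG}, and was suggested by Segal's description of iterated classifying spaces through labelled configurations \cite{Segal}. The principle that only a few pieces of a cycle need to move at once is familiar from Guth's bend-and-cancel argument \cite{Guth2009}. Splittings of homology with norms controlled by Betti numbers also occur in \cite{HL}.

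\subsection{Proof strategy and organization}

The gain is already visible for $n=3$ and $k=2$. Put $A=b_1$ and ignore small errors. The filling recursion assigns a two-cycle of mass $3A$ to each triangle of a fine triangulation, and the cycles $T_1,\dots,T_4$ of a tetrahedron sum to zero. If there is no small stationary varifold, each $T_i$ can be contracted without increasing its mass. Running the four contractions together gives a loop of mass $12A$, as in \cite{ZZ2}. We run them one at a time:
\[
 0\ \longrightarrow\ T_1\ \longrightarrow\ T_1+T_2=T_3+T_4\ \longrightarrow\ T_4\ \longrightarrow\ 0.
\]
This loop is homotopic to the previous one, and its mass is $6A$.

With more parameters, the order of the contractions must itself vary continuously, and it must be compatible on common faces. Section~\ref{sec:additive} encodes such a schedule as a \emph{model}, whose weight counts the cycles in use at one time. Section~\ref{sec:models} constructs one model for each term in \eqref{eq:c}. The first runs through the subdivisions of a cyclic polytope. The second colors a $k$-dimensional grid by the vertices of a simplex, in lexicographic order. Such a coloring changes at most $n$ times, and this is the source of the linear bound. Section~\ref{sec:mass} proves Theorem~\ref{thm:mass}, using the results recalled in Section~\ref{sec:inputs}.

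For the lower bound we take a simplex of dimension $n-k+1$ whose facets have long disjoint collars, and multiply it by a thin box. Each facet is the only obstacle to a flow that shrinks the metric of the simplex, so a stationary varifold must cross all the collars. Filling a small cycle uses only a bounded number of them. This is done in Section~\ref{sec:lower}. Section~\ref{sec:applications} contains the applications.

\section{Relative chains and min--max theory}\label{sec:inputs}

We follow the conventions of \cite[Section~2]{ZZ2}. A relative chain is an integral mod-two chain in $M$, taken modulo chains in $\partial M$. Its mass $\Mass$ is the infimum over representatives, and $\dr$ is the relative boundary. Put $m=n-k$, and let $\G$ be the group of relative $k$-cycles with the distance $\Mass(S+T)$. Continuity of maps to $\G$ always refers to this distance. For such a map $f$ we write $\|f\|=\sup\Mass(f)$, and we put $I=[0,1]$.

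Almost minimization is defined in \cite[Definition~2.3]{ZZ2}. A varifold has the property $\mathcal P_q$ of \cite[Section~3]{ZZ2} if it is almost minimizing in at least one of any $q$ concentric relative annuli whose radii lie below a fixed scale and are separated by factors greater than twelve. Take $q=2\cdot3^{m+1}-1$, and let $\mu\in[0,\infty]$ be the infimum of the masses of the nonzero integral $k$-varifolds that are stationary with free boundary and have property $\mathcal P_q$. These notions enter only through the next statement.

\begin{proposition}[\cite{ZZ2}]\label{prop:minmax}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em]
\item If $\mu<\infty$, there is a nonzero integral $k$-varifold of mass $\mu$ that is stationary with free boundary and almost minimizing modulo two in small relative annuli.
\item Let $0\le p\le m$ and $e>0$. Every continuous $f:\partial I^{p+1}\to\G$ with $\|f\|<\mu$ has a continuous extension $\bar f:I^{p+1}\to\G$ with $\|\bar f\|<\|f\|+e$.
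\end{enumerate}
\end{proposition}

Part (i) is \cite[Lemma~3.9]{ZZ2} applied to a minimizing sequence. For (ii), apply \cite[Theorem~3.6]{ZZ2} to the parameter pair $(\partial I^{p+1},\varnothing)$ with the mass ceiling $\|f\|+e$. It gives either a homotopy from $f$ to zero below the ceiling, or a varifold in the class defining $\mu$ of mass at most $\|f\|$. The second alternative is excluded.

For a simplex $\sigma$ of a triangulation of $(M,\partial M)$, let $\iota(\sigma)$ be the corresponding relative chain. The next result is \cite[Lemma~4.3]{ZZ2}. Its proof takes place inside individual simplices and makes no use of the homology assumption of that section.

\begin{proposition}[\cite{ZZ2}]\label{prop:families}
For each $s>0$ there is a triangulation $K$ of $(M,\partial M)$, whose simplices of positive dimension have mass less than $s$, with the following property. Each $j$-simplex $\sigma$ with $j>k$ carries a continuous map $c_\sigma:I^{j-k}\to\G$ such that $\|c_\sigma\|<s$, and $c_\sigma=0$ if $\sigma\subset\partial M$. On the bottom face $I^{j-k-1}\times\{0\}$, the map $c_\sigma$ equals $\dr\iota(\sigma)$ if $j=k+1$, and equals the sum of $c_\tau$ over the facets $\tau$ of $\sigma$ if $j>k+1$. It vanishes on the other faces. The sum of $c_\sigma$ over all $n$-simplices vanishes on $\partial I^m$ and is not null-homotopic relative to $\partial I^m$.
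\end{proposition}

The last assertion holds because the Almgren class of the sum is $[M,\partial M]$. We shall also need two facts about fillings.

\begin{lemma}\label{lem:filling}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em]
\item Each $\FH_j$ is finite, nondecreasing and right-continuous. The same holds on closed manifolds.
\item Suppose $M$ is a smooth domain in a closed manifold. If the boundary of an integral chain $W$ in that manifold agrees in $\Int M$ with an integral representative of a relative cycle $z$, then $\Fill(z)\le\Mass(W)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Cycles of bounded mass form a flat-compact set, mass is lower semicontinuous, and a cycle of small flat norm has a filling of mass at most a constant times that norm \cite[Lemma~2.5]{ZZ2}, \cite{Federer}. So the bounding cycles form a closed set on which $\Fill$ is continuous. The supremum defining $\FH_j(v)$ is therefore attained. If $v_i\downarrow v$, a limit of maximizers shows that $\lim\FH_j(v_i)\le\FH_j(v)$. This proves (i). Part (ii) is \cite[Lemma~6.2]{ZZ2}.
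\end{proof}

\section{Additive contraction of families}\label{sec:additive}

Let $\Sing_p$ be the $\Zt$-vector space of continuous maps $\Delta^p\to\G$, with pointwise addition. These spaces form a simplicial vector space whose face and degeneracy operators $d_i,s_i$ do not increase $\|\cdot\|$. For a face $F$ of $\Delta^p$, let $d_F$ be the composite of face operators that restricts to $F$. The Moore complex is
\[
 \Moore_p=\{x\in\Sing_p:d_1x=\dots=d_px=0\},
\]
with differential $d_0$. An element of $d_0\Moore_{p+1}$ is null-homotopic relative to $\partial\Delta^p$.

We recall the Dold--Kan correspondence \cite[Section~III.2]{GJ}. The operator
\[
 \Pi=(1+s_0d_1)\cdots(1+s_{p-1}d_p):\Sing_p\to\Moore_p
\]
is the projection along the degenerate elements, and it is a chain map for the differential $\partial=\sum d_i$ on $\Sing_*$. Sending $x$ to the map $F\mapsto\Pi d_Fx$ identifies $\Sing_p$ with the space of chain maps $C_*(\Delta^p)\to\Moore_*$. Here $C_*$ denotes simplicial chains.

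Expanding the product writes $x+\Pi x$ as a sum of fewer than $2^p$ terms, each obtained from a facet of $x$ by simplicial operators. Induction on $p$ gives
\begin{equation}\label{eq:DK}
 \|x\|\le C(p)\max_F\|\Pi d_Fx\|.
\end{equation}

In the rest of this section and in the next, $L$ is a finite simplicial complex of dimension $n$ and $\zeta\in C_n(L)$ is a cycle.

\begin{definition}\label{def:model}
A \emph{model of weight $W$} for $\zeta$ consists of the following data:
\begin{itemize}[leftmargin=2em]
\item $\Zt$-vector spaces $R_p$, $p\ge0$, with finite bases, whose elements we call generators;
\item linear maps $d_i:R_p\to R_{p-1}$, $0\le i\le p$, with $d_id_j=d_{j-1}d_i$ for $i<j$;
\item a weight $w(r)\in[0,W]$ for each generator, extended to $R_p$ by adding the weights of the generators that occur;
\item linear maps $\theta:R_p\to C_{k+p}(L)$.
\end{itemize}
Writing $\partial=\sum d_i$, we require:
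\begin{enumerate}[label=\textup{(M\arabic*)},leftmargin=3em]
\item $\partial\theta=\theta\partial$ on $R_p$ for $p\ge1$, and $\theta\xi=\zeta$ for some $\xi\in R_m$ with $\partial\xi=0$.
\item $w(d_ir)\le w(r)$ for every generator $r$. For a generator $r\in R_0$, the chain $\theta r$ has at most $w(r)$ simplices.
\item For every generator $r$, the chain $\theta r$ lies in one simplex of $L$, and $d_ir$ is a sum of at most $(2n)^n$ generators.
\end{enumerate}
\end{definition}

Condition (M2) prevents the masses from being multiplied as the dimension increases. Condition (M3) only serves to keep the errors independent of $L$.

\begin{proposition}\label{prop:additive}
There is a constant $C=C(n)$ with the following property. Suppose that $\zeta$ has a model of weight $W$. Let $\phi:C_{k+p}(L)\to\Moore_p$, $p\ge0$, be linear maps with $d_0\phi=\phi\partial$ for $p\ge1$. Assume that $\|\phi(\sigma)\|\le A$ for $k$-simplices and $\|\phi(\sigma)\|\le s$ for simplices of higher dimension, where $s>0$. If
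\[
 WA+Cs<\mu,
\]
then $\phi(\zeta)\in d_0\Moore_{m+1}$.
\end{proposition}

\begin{proof}
Throughout, $p\le m$ and constants depend only on $n$.

\smallskip
\noindent\textbf{Step 1: Realizing the model by families.}\enspace
For $r\in R_p$, the assignment $F\mapsto\phi\theta d_Fr$ is a chain map $C_*(\Delta^p)\to\Moore_*$. Hence there is a unique $f(r)\in\Sing_p$ with
\[
 \Pi d_Ff(r)=\phi\theta d_Fr\quad\text{for every face }F.
\]
By uniqueness, $f$ is linear and commutes with each $d_i$.

Let $r$ be a generator and put $T=\phi\theta d_{\{0\}}r\in\G$. By (M2), $\Mass(T)\le Aw(r)$. Let $x$ be the sum of $f(r)$ and the constant map with value $T$. If $\dim F\ge1$, then $\Pi d_Fx=\phi\theta d_Fr$, and (M3) bounds its norm by $C's$. At the vertices we have $d_{\{0\}}x=0$ and $d_{\{j\}}x=d_0\phi\theta d_{\{0,j\}}r$, so the same bound holds. Now \eqref{eq:DK} gives
\begin{equation}\label{eq:fbound}
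 \|f(r)\|\le Aw(r)+C''s.
\end{equation}

\noindent\textbf{Step 2: Contracting the generators.}\enspace
We construct continuous maps $H(r):\Delta^p\times I\to\G$, linear in $r\in R_p$. Each $H(r)$ is to equal $f(r)$ at time zero, to vanish at time one, and to equal $H(d_ir)$ over the $i$th facet. For generators we require
\[
 \|H(r)\|\le Aw(r)+C_ps.
\]
Suppose this has been done below degree $p$, and let $r\in R_p$ be a generator. The prescriptions define a continuous map on $\partial(\Delta^p\times I)$, since they agree on intersections by linearity and the identities for the $d_i$. Over the $i$th facet, (M2) and (M3) give
\[
 \|H(d_ir)\|\le Aw(r)+(2n)^nC_{p-1}s.
\]
Put $C_{-1}=0$, $C_p=\max\{C'',(2n)^nC_{p-1}\}+1$ and $C=C_m$. By \eqref{eq:fbound}, the boundary map has norm at most $Aw(r)+(C_p-1)s<\mu$. Proposition~\ref{prop:minmax}(ii) with $e=s$ extends it as required. Define $H$ on the rest of $R_p$ by linearity.

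\smallskip
\noindent\textbf{Step 3: Conclusion.}\enspace
Let $\mathsf P(r)\in\Sing_{p+1}$ be the sum of the restrictions of $H(r)$ to the $p+1$ simplices of the standard triangulation of $\Delta^p\times I$. The prism identity reads $\partial\mathsf P(r)=f(r)+\mathsf P(\partial r)$. Thus $f(\xi)=\partial\mathsf P(\xi)$, and
\[
 \phi(\zeta)=\phi\theta\xi=\Pi f(\xi)=d_0\Pi\mathsf P(\xi).\qedhere
\]
\end{proof}

No mass bound for $f(\xi)$ or $H(\xi)$ is claimed or needed. Min--max theory is applied to one generator at a time.

\section{Two combinatorial models}\label{sec:models}

Number the vertices of $L$ by distinct integers, and identify each simplex with its set of vertices. We use the following observation twice. If a chain map carries each simplex into itself and is the identity in some degree $j\ge0$, then it is the identity in all higher degrees. Indeed, a simplex is the only top-dimensional chain in itself with the same boundary.

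\subsection{Subdivisions of cyclic polytopes}

\begin{proposition}\label{prop:cyclic}
The cycle $\zeta$ has a model of weight $\binom{n-\lfloor k/2\rfloor}{\lceil k/2\rceil}$.
\end{proposition}

\begin{proof}
Place the vertex $a$ at $\gamma(a)=(a,a^2,\dots,a^k)\in\R^k$. Any $k+1$ of these points are affinely independent. So if $\dim\sigma\ge k$, the convex hull $\conv\sigma$ is a $k$-polytope whose proper faces are simplices.

A height function $\sigma\to\R$ determines a \emph{regular subdivision} of $\sigma$. Its cells are the subsets $\tau\subset\sigma$, with $\dim\tau\ge k$, on which the height agrees with an affine function that lies strictly below it on $\sigma\setminus\tau$. Let $\Sub(\sigma)$ be the set of regular subdivisions, ordered by refinement, with largest element $\{\sigma\}$. By \cite[Chapter~7]{GKZ} or \cite[Chapter~5]{DRS}, this is the poset of nonempty faces of a polytope of dimension $\dim\sigma-k$. The normal fan of that polytope consists of the cones of height functions, modulo affine functions, that give the same subdivision. If $\A\le\A'$ and $\tau\in\A'$, the cells of $\A$ contained in $\tau$ form an element $\A|\tau$ of $\Sub(\tau)$.

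\smallskip
\noindent\textbf{Step 1: Generators and weights.}\enspace
The generators of $R_p$ are the chains $(\A_0\le\dots\le\A_p)$ in $\Sub(\sigma)$ with $\A_p=\{\sigma\}$, where $\sigma$ is any simplex of dimension at least $k$. For an arbitrary chain in $\Sub(\sigma)$ put
\[
 [\A_0,\dots,\A_p]=\sum_{\tau\in\A_p}(\A_0|\tau,\dots,\A_p|\tau)\in R_p.
\]
Let $d_i$ omit the $i$th entry and let $s_i$ repeat it. Restriction is transitive, so these rules hold for all bracketed chains, and $R$ is a simplicial vector space. A face of a generator has at most $2^{n+1}$ terms.

Let $w(\sigma)$ be the largest number of $k$-faces of $\sigma$ whose convex hulls have disjoint interiors. Give this weight to every generator ending in $\{\sigma\}$. For $\A\in\Sub(\sigma)$ we have $\sum_{\tau\in\A}w(\tau)\le w(\sigma)$, which is the first half of (M2).

To estimate $w(\sigma)$, consider a $k$-face $\{a_0<\dots<a_k\}$. The numbers $t_i=\prod_{j\ne i}(a_j-a_i)^{-1}$ have sign $(-1)^i$, and Lagrange interpolation gives
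\[
 \sum_it_i=0,\qquad\sum_it_i\gamma(a_i)=(-1)^ke_k.
\]
Let $x$ be the barycenter of $\gamma(a_1),\gamma(a_3),\dots$. For small $t>0$, all barycentric coordinates of $x+(-1)^kte_k$ in the face are positive. Two faces with the same odd-indexed vertices therefore overlap.

Label the vertices of $\sigma$ in order by numbers from $0$ to $n$. The odd-indexed vertices of a face are $\lceil k/2\rceil$ pairwise nonconsecutive elements of $\{1,\dots,n-1\}$ if $k$ is even, and of $\{1,\dots,n\}$ if $k$ is odd. In both cases there are $\binom{n-\lfloor k/2\rfloor}{\lceil k/2\rceil}$ possibilities.

\smallskip
\noindent\textbf{Step 2: The map $\theta$.}\enspace
Let $\bar R$ be the quotient of $R$ by the degenerate elements. Its basis consists of the strictly increasing generators. We define $\theta$ on $\bar R$ so that generators ending in $\{\sigma\}$ are sent into $C_*(\sigma)$.

In degree zero, choose a triangulation of $\conv\sigma$ with vertices in $\sigma$, and let $\theta(\{\sigma\})$ be the sum of its $k$-simplices. This gives the second half of (M2). The triangulations chosen for the cells of any subdivision fit together, since their proper faces are simplices. All triangulations of $\conv\sigma$ have the same boundary, namely the sum of its facets. So $\theta\partial r$ is a cycle in $\sigma$ for each generator $r$ of degree one. As $\sigma$ is acyclic, we can choose $\theta r$ in $\sigma$ with $\partial\theta r=\theta\partial r$, and continue inductively in higher degrees. Thus (M3) holds.

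\smallskip
\noindent\textbf{Step 3: The cycle $\xi$.}\enspace
Put $p=\dim\sigma-k$, and let $\xi_\sigma\in\bar R_p$ be the sum of the maximal chains of $\Sub(\sigma)$. For $p\ge1$ we claim that
\begin{equation}\label{eq:secondary}
 \partial\xi_\sigma=\sum_{\tau\text{ facet of }\sigma}\xi_\tau.
\end{equation}
The terms $d_i\xi_\sigma$ with $i<p$ vanish, because a flag of faces of a polytope with one proper face omitted has exactly two completions. In $d_p\xi_\sigma$, a chain of $p$ subdivisions is restricted to a cell $\tau\ne\sigma$. The result is degenerate unless $\tau$ is a facet of $\sigma$, since strict chains in $\Sub(\tau)$ have at most $\dim\tau-k+1$ entries.

Let $\tau=\sigma\setminus\{v\}$ be a facet. Modulo affine functions, the heights for which $\tau$ is a cell are the positive multiples of the indicator function $1_v$. So $\tau$ is a cell of exactly one subdivision $\A$, and $\A$ is maximal among the proper subdivisions. Its other cells are $k$-simplices, because a nonzero affine function vanishes at no more than $k$ points of $\tau$. Adding small heights to $1_v$ realizes every regular subdivision of $\tau$. Hence restriction identifies the elements below $\A$ with $\Sub(\tau)$, and the contribution of $\tau$ is $\xi_\tau$. This proves \eqref{eq:secondary}.

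We have $\theta\xi_\sigma=\sigma$ when $\dim\sigma=k$, and so for all $\sigma$ by the observation above. The sum of $\xi_\sigma$ over the simplices of $\zeta$ is thus a cycle of $\bar R_m$ with image $\zeta$. It lifts to a cycle of $R_m$, since $R\to\bar R$ has a section that is a chain map. This gives (M1).
\end{proof}

\subsection{Lexicographic colorings}

\begin{proposition}\label{prop:lex}
The cycle $\zeta$ has a model of weight $k!\,(n-k+1)$.
\end{proposition}

\begin{proof}
Give the cube $[0,n]^k$ its unit cubical structure. Order its vertex set $\Sigma=\{0,\dots,n\}^k$ lexicographically, with the last coordinate least significant, so that $x$ and $x+e_k$ are consecutive. We triangulate each unit cube by its $k!$ monotone edge paths, and call these simplices the \emph{grid simplices}. A \emph{coloring} is a nondecreasing map from $\Sigma$ to the vertices of a simplex of $L$. A grid simplex is \emph{rainbow} if its $k+1$ vertices have distinct colors.

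\smallskip
\noindent\textbf{Step 1: A coloring has at most $k!\,(n-k+1)$ rainbow simplices.}\enspace
Label the colors in order by numbers from $0$ to $n$. Write a grid simplex as $x^0<\dots<x^k$, where $x^l=x^{l-1}+e_{\pi(l)}$ for a permutation $\pi$. Choose $l$ with $\pi(l)=k$. If the simplex is rainbow, the color of $x^{l-1}$ lies between $l-1$ and $n-k+l-1$. Moreover $x^{l-1}$ is the last point of that color, since its successor $x^l$ has a different one. The simplex is therefore determined by $\pi$ and one of $n-k+1$ colors.

\smallskip
\noindent\textbf{Step 2: Families of colorings.}\enspace
Order $\Sigma\times\{0,\dots,p\}$ lexicographically, again with the last coordinate least significant. Let $Y_p$ be the set of nondecreasing maps $\alpha$ from this set to the vertices of a simplex of $L$. The face $d_i\alpha$ omits the value $i$ of the last coordinate. The simplicial set $Y$ is the $|\Sigma|$-fold edgewise subdivision of $L$. In particular, the maps with values in a given simplex $\sigma$ form a subdivision $Y(\sigma)$ of $\sigma$, which is acyclic; see \cite[Section~1]{BHM} and \cite{EG}.

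Let $\mathcal T$ be the tensor product of the unnormalized chain complex $C_*(Y)$ with the cubical chain complex of $[0,n]^k$. For $\alpha\in Y_p$ and a cell $e$, triangulate $\Delta^p\times e$ by monotone paths. Let $E(\alpha\otimes e)$ be the sum of the images of its top-dimensional simplices under $\alpha$, where a simplex with a repeated vertex counts as zero. These triangulations are compatible with faces, so $E:\mathcal T\to C_*(L)$ is a chain map.

By the acyclic carrier theorem, there is an augmentation-preserving chain map $\operatorname{sd}:C_*(L)\to C_*(Y)$ with $\operatorname{sd}\sigma\in C_*(Y(\sigma))$. Fix $o\in\Sigma$. The chain map $\sigma\mapsto E(\operatorname{sd}\sigma\otimes o)$ carries each simplex into itself and fixes the vertices. Hence
\begin{equation}\label{eq:sd}
 E(\operatorname{sd}\zeta\otimes o)=\zeta.
\end{equation}

\noindent\textbf{Step 3: Walls and boxes.}\enspace
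Call $x\in\Sigma$ \emph{active} for $\alpha\in Y_p$ if $\alpha(x,0)\ne\alpha(x,p)$. Since $\alpha$ is monotone and takes at most $n+1$ values, there are at most $n$ active points. A \emph{wall} of $\alpha$ is a hyperplane $\{x_i=t\}$, with $t\in\{0,\dots,n\}$, that contains no active point. Each $\alpha$ thus has a wall in every direction, and its walls are also walls of its faces.

Let $\mathcal T'\subset\mathcal T$ be spanned by the elements $\alpha\otimes e$ with $e$ contained in a wall of $\alpha$. This is a subcomplex, and
\begin{equation}\label{eq:walls}
 E=0\quad\text{on $\mathcal T'$ in degrees at least $k$}.
\end{equation}
Indeed, $\dim e\le k-1$ forces $p\ge1$ in these degrees. Each monotone path then has a step in the direction of $\Delta^p$, taken at an inactive point, and so its image has a repeated vertex.

A \emph{box} of $\alpha$ is a product of $k$ intervals, the $i$th of which joins two consecutive walls in direction $i$. The generators of $R_p$ are the pairs $(\alpha,B)$ with $\alpha\in Y_p$ and $B$ a box of $\alpha$. Put
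\[
 d_i(\alpha,B)=\sum_{B'\subset B}(d_i\alpha,B'),\qquad\theta(\alpha,B)=E(\alpha\otimes B),
\]
where $B'$ runs over the boxes of $d_i\alpha$ in $B$. These boxes tile $B$, and there are at most $n^k$ of them. The identities for the $d_i$ and (M3) follow. As $\partial B$ lies in walls, $(\alpha,B)\mapsto\alpha\otimes B$ is a chain map $R_*\to(\mathcal T/\mathcal T')_{*+k}$. By \eqref{eq:walls}, $\theta$ commutes with $\partial$.

This chain map is an isomorphism on homology. To see this, filter both sides by $p$. The graded piece of $\mathcal T/\mathcal T'$ belonging to $\alpha$ is the chain complex of a product of $k$ pairs, each consisting of $[0,n]$ and a nonempty finite subset. By the K\"unneth formula, its homology is concentrated in degree $k$ and has the boxes of $\alpha$ as a basis. So the map is a homology isomorphism on each graded piece, and hence on the whole complex.

Consequently there is a cycle $\xi\in R_m$ whose image in $\mathcal T$ differs from $\operatorname{sd}\zeta\otimes o$ by a boundary and an element of $\mathcal T'$. Apply $E$, and use \eqref{eq:sd}, \eqref{eq:walls} and $C_{n+1}(L)=0$. We obtain $\theta\xi=\zeta$, which completes (M1).

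\smallskip
\noindent\textbf{Step 4: Weights.}\enspace
For any function $j:\Sigma\to\{0,\dots,p\}$, the map $x\mapsto\alpha(x,j(x))$ is a coloring. Let $w(\alpha,B)$ be the largest number of rainbow simplices in $B$ among these colorings. Step~1 bounds it by $k!\,(n-k+1)$. For $p=0$, it bounds the number of simplices in $\theta(\alpha,B)$.

A point common to two boxes of $d_i\alpha$ is inactive for $d_i\alpha$, so its color does not depend on $j$. Maximizing choices for the different boxes $B'\subset B$ can therefore be combined into a single coloring, which is also available for $\alpha$. Thus $\sum_{B'}w(d_i\alpha,B')\le w(\alpha,B)$, and (M2) holds.
\end{proof}

\section{Proof of the mass estimate}\label{sec:mass}

For $s>0$ put
\[
 \widehat b_0=D,\qquad
 \widehat b_j=\FH_j\Bigl((1+\beta_j)\bigl((j+1)\widehat b_{j-1}+s\bigr)\Bigr)+s.
\]
By Lemma~\ref{lem:filling}(i), $\widehat b_j\to b_j$ as $s\downarrow0$. The next lemma is \cite[Lemma~4.2]{ZZ2} with the homology hypothesis removed.

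\begin{lemma}\label{lem:cycles}
Let $K$ be as in Proposition~\ref{prop:families}. One can assign a relative $k$-cycle $T_\tau$ to each $k$-simplex $\tau$ so that $\Mass(T_\tau)\le(k+1)\widehat b_{k-1}+s$, so that $T_\tau=0$ for $\tau\subset\partial M$, and so that
\begin{equation}\label{eq:cocycle}
 \sum_{\tau\text{ facet of }\sigma}T_\tau=\dr\iota(\sigma)
 \quad\text{for every $(k+1)$-simplex $\sigma$.}
\end{equation}
\end{lemma}

\begin{proof}
We construct linear maps $z_j$ and $h_j$ from $C_j(K)$ to relative $j$-cycles and relative $(j+1)$-chains. They will vanish on boundary simplices and satisfy
\begin{equation}\label{eq:homotopy}
 z_j=\iota+h_{j-1}\partial,\qquad\dr h_j=z_j+\varrho_jz_j,\qquad\Mass(h_j\sigma)\le\widehat b_j,
\end{equation}
where $\varrho_j$ is a linear map on the image of $z_j$ that kills the bounding cycles. Start with $z_0=\iota$ and $\varrho_0=0$, and let $h_0v$ be a shortest path from $v$ to $\partial M$.

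Suppose the construction is complete in degree $j-1$, and define $z_j$ by \eqref{eq:homotopy}. For a $j$-simplex $\sigma$, the cycle $z_{j-1}\partial\sigma=\dr\iota(\sigma)$ bounds, so $\varrho_{j-1}$ kills it. Hence
\[
 \dr z_j\sigma=\dr\iota(\sigma)+z_{j-1}\partial\sigma=0,
 \qquad\Mass(z_j\sigma)\le(j+1)\widehat b_{j-1}+s.
\]
If $j<k$, choose among the cycles $z_j\sigma$ a maximal family with linearly independent homology classes. It has at most $\beta_j$ members. Let $\varrho_jz$ be the unique combination of them that is homologous to $z$. Then $z_j\sigma+\varrho_jz_j\sigma$ bounds, and its mass is at most $(1+\beta_j)((j+1)\widehat b_{j-1}+s)$. Let $h_j\sigma$ be a filling within $s$ of the infimum, taking zero on boundary simplices.

Finally put $T_\tau=z_k\tau$. Equation \eqref{eq:cocycle} is the identity $z_k\partial\sigma=\dr\iota(\sigma)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mass}]
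By Proposition~\ref{prop:minmax}(i), it suffices to show that $\mu\le c(n,k)b_{k-1}$. Suppose not. Put $W=c(n,k)/(k+1)$, let $C$ be the constant of Proposition~\ref{prop:additive}, and choose $s$ so small that
\[
 WA+Cs<\mu,\qquad\text{where }A=(k+1)\widehat b_{k-1}+s.
\]
Take $K$ and the maps $c_\sigma$ from Proposition~\ref{prop:families}. Let $L$ be $K$ with a cone attached along the triangulation of $\partial M$. The sum $\zeta$ of the $n$-simplices of $L$ is a cycle. It has a model of weight $W$ by Propositions~\ref{prop:cyclic} and~\ref{prop:lex}.

Choose homeomorphisms $\pi_p:\Delta^p\to I^p$ inductively, so that $\pi_p$ restricts to $(\pi_{p-1},0)$ on the zeroth facet. The remaining facets then go into the union of the remaining faces of the cube. For a simplex $\sigma$ of $K$ put
\[
 \phi(\sigma)=T_\sigma\quad\text{if }\dim\sigma=k,\qquad
 \phi(\sigma)=c_\sigma\circ\pi_p\quad\text{if }\dim\sigma=k+p>k.
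\]
These elements vanish on boundary simplices, and we extend $\phi$ by zero over the cone. Proposition~\ref{prop:families} and \eqref{eq:cocycle} show that $\phi$ takes values in $\Moore_*$ and that $d_0\phi=\phi\partial$.

Proposition~\ref{prop:additive} now implies that $\phi(\zeta)$ is null-homotopic relative to the boundary. But $\phi(\zeta)$ is the sum of $c_\sigma\circ\pi_m$ over the $n$-simplices of $K$, and this contradicts Proposition~\ref{prop:families}.
\end{proof}

\section{Lower bounds}\label{sec:lower}

Put $d=n-k+1\ge2$. We first construct a metric on a $d$-simplex. The examples for Theorem~\ref{thm:lower} are rounded products of this simplex with a thin box.

\subsection{A metric on the simplex}

Let $\Delta\subset\R^d$ be the fundamental simplex of the affine reflection group of type $\widetilde A_d$. Its images under the group tile $\R^d$, and there is $J=J(d)$ such that every sufficiently small ball meets at most $J$ tiles. After scaling, the barycentric coordinates $u_0,\dots,u_d$ satisfy $|\nabla u_i|=1$ and $\langle\nabla u_i,\nabla u_j\rangle\le0$ for $i\ne j$. Let $F_i=\{u_i=0\}$ be the facet opposite the vertex $p_i$. The field $X_i(x)=p_i-x$ is tangent to every facet except $F_i$.

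Fix $0<\delta<\vartheta<1$. Choose $\kappa>0$ so small that
\begin{equation}\label{eq:kappa}
 \frac1{4J}\log\frac1{2\kappa(d+1)}\ge(d+1)\log\frac1\delta,
\end{equation}
and put $\eta=\vartheta\delta\kappa/2$. Let $u_{(1)}\le u_{(2)}$ be the two smallest coordinates, and consider the Lipschitz function
\[
 \psi_0=u_{(1)}+\delta u_{(2)}+\eta.
\]
The function $u_j+X_iu_j$ equals one for $j=i$ and zero otherwise, so $\psi_0+X_i\psi_0\ge\eta$ almost everywhere on $\R^d$. Convolution at scale $t$ changes $\psi_0$ by $O(t)$, and commutes with $X_i$ up to an error $O(t)$. A sufficiently fine mollification $\psi$ of $\psi_0$ therefore satisfies
\begin{equation}\label{eq:psi}
 (1+\vartheta)^{-1}\psi_0\le\psi\le(1+\vartheta)\psi_0,\qquad
 \psi+X_i\psi>0\quad\text{on }\Delta.
\end{equation}
We use the metric $h=\psi^{-2}|dx|^2$, which is smooth near $\Delta$.

\begin{lemma}\label{lem:metric}
The Lie derivative of $h$ along each $X_i$ is negative definite on $\Delta$. Every point of $\Delta$ lies within $h$-distance $D_\Delta=(1+\vartheta)\log(1+1/\delta)$ of $\partial\Delta$.
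\end{lemma}

\begin{proof}
The Lie derivative is $-2\psi^{-1}(\psi+X_i\psi)h$. For the second assertion, start at an interior point whose smallest coordinate is $u_i=a$, and move in the direction $-\nabla u_i$. The other coordinates do not decrease, so $\psi_0\ge u_i+\delta a$ along the way. The length of the path to $F_i$ is at most $(1+\vartheta)\int_0^a(t+\delta a)^{-1}dt=D_\Delta$.
\end{proof}

\subsection{Thin products and their rounding}

For small $\eps>0$ put $\eps_i=\eps^{k-i}$ and
\[
 Q=[0,\eps_{k-1}]\times\dots\times[0,\eps_1],\qquad P=\Delta\times Q\subset\R^n,\qquad g=h+|dy|^2.
\]
Write $|Q|=\eps_1\cdots\eps_{k-1}$. Choose smooth convex bodies $M_t\subset P$ that converge to $P$ in the Hausdorff distance as $t\to0$. Convexity refers to the affine structure. Each $(M_t,g)$ is a smooth Riemannian ball, so $\beta_j=0$ for $j<n$.

\begin{lemma}\label{lem:productfill}
As $\eps\to0$, we have
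\[
 \limsup_{t\to0}b_{k-1}(M_t)\le(1+o(1))\,k!\,2^{1-k}D_\Delta|Q|.
\]
\end{lemma}

\begin{proof}
For a convex body $U$ with a smooth metric, let $\alpha_j(U)$ be the least constant such that $\Fill(z)\le\alpha_j(U)\Mass(z)$ for all relative $j$-cycles. Thus $\alpha_0(U)$ is at most the largest distance to $\partial U$. We claim that
\begin{equation}\label{eq:product}
 \alpha_j(U\times[0,a])\le a+\alpha_{j-1}(U)\qquad(j\ge1).
\end{equation}
Let $T$ be an integral representative of a relative cycle in the product. Choose a level $v$ at which the slice $T_v$ is an integral relative cycle of $U$ with $a\Mass(T_v)\le\Mass(T)$. Push the part of $T$ below this level to $U\times\{0\}$, and the part above it to $U\times\{a\}$. This sweeps out a relative filling of $T+T_v\times[0,a]$ of mass at most $a\Mass(T)$. The product of a filling of $T_v$ with $[0,a]$ fills the remaining term, and \eqref{eq:product} follows.

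Remove the intervals from $P$ in order of increasing length. By \eqref{eq:product} and Lemma~\ref{lem:metric},
\[
 \alpha_j(P)\le\eps_1+\dots+\eps_j+\tfrac12\eps_{j+1}\quad(0\le j\le k-2),\qquad
 \alpha_{k-1}(P)\le\eps_1+\dots+\eps_{k-1}+D_\Delta.
\]
The product of these $k$ bounds is $(1+o(1))2^{1-k}D_\Delta|Q|$.

Now fix $\eps$. The inclusion $M_t\subset P$ gives $D(M_t)\le\eps_1/2$. Let $T$ represent a relative $j$-cycle $z$ of $M_t$, with $1\le j\le k-1$. Dilate it about a fixed interior point, by a factor $1+o(1)$ for which the image of $\partial M_t$ lies outside $P$. For a generic such factor, the dilated chain restricts to an integral relative cycle of $P$. Fill it in $P$, and add the chain swept out by $T$ during the dilation, which has mass $o(1)\Mass(T)$. Since $\partial T$ stays outside $\Int M_t$, the boundary of the sum agrees with $T$ in $\Int M_t$. Lemma~\ref{lem:filling}(ii), applied after extending $g$ to a sphere, gives $\limsup_t\alpha_j(M_t)\le\alpha_j(P)$. Finally, \eqref{eq:budgets} yields $b_{k-1}\le k!\,D\,\alpha_1\cdots\alpha_{k-1}$ for each $M_t$.
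\end{proof}

Call a varifold in $P$ \emph{stationary} if its first variation vanishes on the smooth fields that are tangent to every facet. The next proof uses the standard representation of the first variation at a free boundary; compare \cite{GJ1986,Edelen}.

\begin{lemma}\label{lem:rounding}
Fix $\eps$. Let $V_t$ be nonzero integral $k$-varifolds in $M_t$, stationary with free boundary and of bounded mass. Along a sequence $t\to0$ they converge to a nonzero stationary integral varifold in $P$.
\end{lemma}

\begin{proof}
Constants here are independent of $t$. Let $\rho$ be the distance to $\partial M_t$, and put $\nu=-\nabla\rho$ near $\partial M_t$. Since $M_t$ is affinely convex and $g$ has bounded Christoffel symbols, the second fundamental form of $\partial M_t$ is at least $-C$.

By stationarity, $\delta V_t(X)$ depends only on the function $f=g(X,\nu)$ on $\partial M_t$. Suppose $f\ge0$, extend it as a nonnegative function, and replace $X$ by $\chi(\rho/a)f\nu$. Here $\chi$ is a nonincreasing cutoff equal to one near zero. The term containing $\chi'$ is nonnegative. Almost every tangent plane of $V_t$ on $\partial M_t$ is tangent to $\partial M_t$, so letting $a\to0$ gives
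\[
 \delta V_t(X)\ge-C\int_{\partial M_t}f\,d\|V_t\|.
\]
Hence $\delta V_t(X)=\int g(X,\nu)\,d\sigma_t$ for a signed measure $\sigma_t\ge-C\|V_t\|$ on $\partial M_t$. The position field centered at an interior point of $P$ has $g(X,\nu)\ge1/C$. Testing with it, we obtain
\[
 |\sigma_t|(\partial M_t)\le C\|V_t\|(M_t).
\]
Embed a neighborhood of $P$ isometrically in a Euclidean space. Allard's isoperimetric inequality \cite[Theorem~7.1]{Allard} gives $\|V_t\|(M_t)^{(k-1)/k}\le C\|V_t\|(M_t)$, so the masses are bounded away from zero. His compactness theorem \cite[Theorem~6.4]{Allard} gives a nonzero integral limit $V$.

Any limit of unit conormals of $\partial M_t$ supports $P$ at some point, and is thus a combination of the conormals of the facets through that point. If $X$ is tangent to the facets, it follows that $\sup_{\partial M_t}|g(X,\nu)|\to0$. Therefore $\delta V(X)=0$.
\end{proof}

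\subsection{The mass of a stationary varifold}

\begin{lemma}\label{lem:collapse}
Let $V_\eps$ be nonzero stationary integral $k$-varifolds in $P=P_\eps$. Then
\[
 \liminf_{\eps\to0}\frac{\|V_\eps\|(P)}{|Q|}\ge\frac{d+1}{(1+\vartheta)^3}\log\frac\vartheta\delta.
\]
\end{lemma}

\begin{proof}
Pass to a sequence realizing the lower limit, which we may assume finite.

\smallskip
\noindent\textbf{Step 1: The support reaches every facet.}\enspace
A $k$-plane $S$ cannot be tangent to the $(k-1)$-dimensional factor $Q$. Lemma~\ref{lem:metric} therefore gives $\diver_SX_i<0$ on $P$ for every $S$. Let $\Omega$ be a nonempty open and closed subset of $\spt\|V_\eps\|$. If $\Omega$ missed $F_i\times Q$, we could cut off $X_i$ to a field tangent to all facets that equals $X_i$ near $\Omega$ and vanishes near the rest of the support. This would contradict stationarity. By compactness, every connected component of the support meets each $F_i\times Q$.

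Choose one component for each $\eps$ and project it to $\Delta$. Along a subsequence, these projections converge to a compact connected set $Z\subset\Delta$ that meets every facet. We may also assume that the projections of the measures $\|V_\eps\|/|Q|$ converge to a measure $\mm$ on $\Delta$. We have to estimate $\mm(\Delta)$.

\smallskip
\noindent\textbf{Step 2: Monotonicity after reflection.}\enspace
The reflections in the facets of $P$ generate a group $\Gamma$ with fundamental domain $P$. Extend $g$ invariantly to $\R^n$. The result is Lipschitz and smooth on each tile, with bounds independent of $\eps$. Put $\widetilde V=\sum_{\gamma\in\Gamma}\gamma_\#V_\eps$. For a compactly supported field $X$, the field $\sum_\gamma\gamma^*X$ is $\Gamma$-invariant, and hence tangent to the facets. So $\int\diver_SX\,d\widetilde V=0$, where each summand is computed in the smooth metric of its tile.

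Fix $p\in P$, let $\rho$ be the distance from $p$ in the constant metric $g(p)$, and let $B_r(p)$ be its closed balls. For a nonincreasing cutoff $\chi$ supported in $[0,1]$, the field $X(z)=\chi(\rho/r)(z-p)$ satisfies
\[
 \diver_SX\ge(k-Cr)\,\chi(\rho/r)+(1+Cr)\,\frac\rho r\,\chi'(\rho/r).
\]
It follows that $e^{C'r}r^{-k}\|\widetilde V\|(B_r(p))$ is nondecreasing for $r<r_0$, where $C,C',r_0$ do not depend on $\eps$. The density is at least one at $\|V_\eps\|$-almost every point. By approximation,
\begin{equation}\label{eq:monotone}
 \|\widetilde V\|(B_r(p))\ge(1-C'r)\,\omega_kr^k\qquad(p\in\spt\|V_\eps\|,\ r<r_0),
\end{equation}
where $\omega_k$ is the volume of the unit $k$-ball.

A ball of radius $a$ in $\R^{k-1}$ meets at most $\omega_{k-1}(a+\diam Q)^{k-1}/|Q|$ reflected copies of $Q$. Use this count in \eqref{eq:monotone} and let $\eps\to0$. If $\widetilde\mm$ is the sum of the reflected copies of $\mm$ in $\R^d$, we obtain
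\begin{equation}\label{eq:kernel}
 \int K_r\Bigl(\frac{|x-x_0|}{\psi(x_0)}\Bigr)\,d\widetilde\mm(x)\ge1-C'r\quad(x_0\in Z),
 \qquad K_r(a)=\frac{\omega_{k-1}}{\omega_kr^k}\,(r^2-a^2)_+^{(k-1)/2}.
\end{equation}
The kernel $K_r$ decreases with $|a|$, and its integral over $\R$ is one.

\smallskip
\noindent\textbf{Step 3: A length estimate.}\enspace
Let $O\subset\Delta$ be relatively open, and let $f$ be locally Lipschitz on $O$ with $|\nabla f|_h\le\ell$. Suppose that $f$ takes every value in $[a,b]$ on a compact subset of $Z\cap O$. We claim that
\begin{equation}\label{eq:length}
 \mm(O)\ge\frac{b-a}{J\ell},\qquad\text{and}\qquad\mm(O)\ge\frac{b-a}{\ell}\quad\text{if }O\subset\Int\Delta.
\end{equation}
For $v\in[a,b]$, apply \eqref{eq:kernel} at a point of the compact set where $f=v$. Folding $\R^d$ onto $\Delta$ does not increase Euclidean distances. For any $\ell'>\ell$ and all sufficiently small $r$, uniformly in $v$, we therefore have
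\[
 1-C'r\le J\int_OK_r\bigl((f(x)-v)/\ell'\bigr)\,d\mm(x).
\]
The factor $J$ is unnecessary when $O\subset\Int\Delta$. Integrate over $v$, and let $r\to0$ and $\ell'\to\ell$. This proves \eqref{eq:length}.

\smallskip
\noindent\textbf{Step 4: The two cases.}\enspace
Suppose first that $u_{(2)}(q)<\kappa$ at some $q\in Z$. Then $\psi(x)\le4(|x-q|+2\kappa)$ on $\Delta$, so $f=\log(|x-q|+2\kappa)$ has $|\nabla f|_h\le4$. Some coordinate of $q$ is at least $1/(d+1)$, and $Z$ meets the corresponding facet. Thus $f(Z)$ contains an interval of length $\log(1/(2\kappa(d+1)))$. By \eqref{eq:length} and \eqref{eq:kappa}, $\mm(\Delta)\ge(d+1)\log(1/\delta)$, which is more than required.

Suppose now that $u_{(2)}\ge\kappa$ on $Z$. Put $v_i=\min_{j\ne i}u_j$, and consider the collars and functions
\[
 O_i=\{0<u_i<\vartheta v_i,\ v_i>\kappa/2\},\qquad f_i=\log(\delta+u_i/v_i).
\]
The $d+1$ collars are disjoint and lie in $\Int\Delta$. On $O_i$, the choice of $\eta$ and \eqref{eq:psi} give
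\[
 \psi\le(1+\vartheta)^2(u_i+\delta v_i),\qquad|\nabla f_i|\le\frac{1+\vartheta}{u_i+\delta v_i}.
\]
Hence $|\nabla f_i|_h\le(1+\vartheta)^3$. The ratio $u_i/v_i$ is a continuous map $Z\to[0,\infty]$, equal to zero on $F_i$ and to infinity on the other facets. It therefore takes all values in $(0,\vartheta)$, and the preimage of each closed subinterval is a compact subset of $O_i$. By \eqref{eq:length}, $\mm(O_i)\ge(1+\vartheta)^{-3}\log(\vartheta/\delta)$. Summing over $i$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Suppose that every metric on the ball carries a nonzero free-boundary stationary integral $k$-varifold of mass at most $\lambda b_{k-1}$. Apply this to $M_t$. Lemmas~\ref{lem:productfill} and~\ref{lem:rounding} give nonzero stationary integral varifolds in $P_\eps$ of mass at most $(1+o(1))\lambda\,k!\,2^{1-k}D_\Delta|Q|$. By Lemma~\ref{lem:collapse},
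\[
 \lambda\,k!\,2^{1-k}(1+\vartheta)\log\Bigl(1+\frac1\delta\Bigr)\ge\frac{d+1}{(1+\vartheta)^3}\log\frac\vartheta\delta.
\]
Let $\delta\to0$ and then $\vartheta\to0$. Since $d+1=n-k+2$, we get $\lambda\ge2^{k-1}(n-k+2)/k!$, contrary to the hypothesis.
\end{proof}

\subsection{The Betti factor}

For $k=2$ and $\beta_1=1$, Theorem~\ref{thm:mass} evaluates $\FH_1$ at $4D$. No smaller multiple of $D$ works, whatever the coefficient.

\begin{proposition}\label{prop:betti}
Let $M=S^{n-1}\times[0,\eps]$, where the sphere is the unit round one, $n\ge3$ and $\eps<1$. Then $\beta_1=1$ and $\FH_1(v)\le2\eps^2$ for all $v<4D$. Every nonzero integral two-varifold in $M$ that is stationary with free boundary has mass at least $c\,\eps$, where $c=c(n)>0$.
\end{proposition}

\begin{proof}
We have $D=\eps/2$ and $H_1(M,\partial M)\cong H_0(S^{n-1})$. A relative one-cycle of mass less than $2\eps$ has a generic horizontal slice with fewer than two points. If the cycle bounds, the number of points is even, so this slice is empty. Pushing the two parts to the boundary, as in the proof of \eqref{eq:product}, fills the cycle with mass at most $2\eps^2$.

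Reflecting the varifold gives a stationary integral varifold in $S^{n-1}\times\R$. By monotonicity, some unit ball contains mass at least $c'(n)>0$. This ball meets at most $2/\eps+2$ copies of $M$.
\end{proof}

\section{Geometric applications}\label{sec:applications}

We first pass to closed manifolds by removing a small ball.

\begin{proof}[Proof of Corollary~\ref{cor:closed}]
Choose $p$ with $\max_x\dist(p,x)=b_0$, and put $M_r=X\setminus B_r(p)$ for small $r$. Then $D(M_r)\le b_0$, and $H_j(M_r,\partial M_r)\cong H_j(X)$ for $j\ge1$.

Let $\Phi_r:X\to X$ collapse $\overline B_r(p)$ to $p$, fix the complement of $B_{\sqrt r}(p)$, and be affine along the radial segments in between. Its Lipschitz constant is $1+o(1)$. The radial homotopy from the identity to $\Phi_r$ has speed at most $r$ and preserves $\overline B_r(p)$. If $T$ represents a bounding relative $j$-cycle of $M_r$, with $j\ge1$, then $(\Phi_r)_\#T$ bounds in $X$. Add a filling of it to the chain swept out by $T$ during the homotopy. Lemma~\ref{lem:filling}(ii) gives
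\[
 \FH_j^{M_r}(v)\le\FH_j^X\bigl((1+o(1))v\bigr)+o(1)v.
\]
Right continuity and induction yield $\limsup_{r\to0}b_j(M_r)\le b_j(X)$.

Let $V_r$ be given by Theorem~\ref{thm:mass}. Since it is almost minimizing in small relative annuli, \cite[Theorem~1.3]{ZZ1} states that $\delta V_r(Y)=\int g(Y,\nu)\,d\sigma_r$ for all smooth fields $Y$. Here $\sigma_r$ is a nonnegative measure on $\partial M_r$ and $\nu$ is the outward normal, which points toward $p$. So $\delta V_r(Y)\le0$ for fields pointing radially away from $p$.

This is the inequality used in the proof of the monotonicity formula. It gives constants $t_0,C>0$, independent of $r$, such that $\|V_r\|(B_t(p))\le Ct^k$ for $t\le t_0$. It also shows that $V_r$ is not supported in $B_{t_0}(p)$, where the field $\frac12\nabla\dist(p,\cdot)^2$ has positive divergence on every $k$-plane. Interior monotonicity then bounds the mass of $V_r$ from below, uniformly in $r$.

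By Allard's compactness theorem, a subsequence converges to a nonzero varifold $V$ that is integral and stationary in $X\setminus\{p\}$. It satisfies $\|V\|(B_t(p))\le Ct^k$. Cutting off a test field in $B_t(p)$ changes the first variation by $O(t^{k-1})$, so $V$ is stationary in $X$. Its mass is at most $c(n,k)b_{k-1}(X)$.
\end{proof}

In dimension four, the filling estimates of \cite{ZZ2} apply to all bounding cycles. The assumption $H_1(M,\partial M)=0$ in \cite[Theorem~1.3]{ZZ2} can therefore be dropped.

\begin{corollary}\label{cor:four}
Let $n=4$. Suppose that the double $X$ of $M$ has a smooth metric $h$ with $|\operatorname{Ric}_h|\le3$, $\Vol_h(X)\ge v_0>0$ and $\diam_h(X)\le d_0$, and that $\Lambda^{-2}g\le h\le\Lambda^2g$ on each half, where $\Lambda\ge1$. Then $M$ carries a nonzero integral two-varifold, stationary with free boundary and almost minimizing modulo two in small relative annuli, of mass at most $C(v_0,d_0)\Lambda^4$.
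\end{corollary}

\begin{proof}
By \cite[Propositions~5.4 and~6.3]{ZZ2}, $\FH_1(v)\le\Lambda^3av+\Lambda^2b/2$, with $a$ and $b$ depending only on $v_0,d_0$. Theorem~\ref{thm:mass} gives a varifold of mass at most
\[
 18(1+\beta_1)\Lambda^3aD+\tfrac92\Lambda^2b.
\]
We have $D\le\Lambda d_0$. Each half of $X$ is connected, so $H_1(X)$ maps onto $H_1(M,\partial M)$. By Cheeger and Naber \cite{CN}, $X$ belongs to a finite set of diffeomorphism types determined by $v_0,d_0$. This bounds $\beta_1$.
\end{proof}

\begin{remark}
Let $3\le n\le7$, and suppose that $\partial M$ is strictly mean convex. For $k=n-1$, \cite[Corollary~1.6]{ZZ1} shows that the varifold of Theorem~\ref{thm:mass} is a sum of smooth, properly embedded free-boundary minimal hypersurfaces, whose boundaries may be empty. Their total area, with multiplicity, is at most $n(\lfloor n/2\rfloor+1)b_{n-2}$. In particular, every compact connected three-manifold with strictly mean-convex boundary contains such a surface of area at most $6\,\FH_1(2(1+\beta_1)D)$.
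\end{remark}

\end{document}
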